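\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{On Tur\'an numbers of expansions:\\ a short proof of Gerbner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F^{(r)+}$ be the $r$-uniform expansion of a graph $F$, in which every edge receives $r-2$ new vertices of its own. Gerbner proved that the Tur\'an number of $F^{(r)+}$ exceeds the maximum number of $r$-cliques in an $n$-vertex $F$-free graph by only $O(n^{r-1})$. We derive this, together with its general form, from the exchange of a single vertex. The proof applies to the expansion of any uniform hypergraph and gives the error term $(t-r)\binom{n}{r-1}$ for every $n$, where $t$ is the number of vertices of the expansion.
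\end{abstract}

\section{Introduction}

Tur\'an's theorem \cite{T} determines how many edges an $n$-vertex graph can have without containing $K_{k+1}$. For an $r$-uniform hypergraph (or $r$-graph) $\cF$, the corresponding quantity is the \textit{Tur\'an number} $\ex_r(n,\cF)$, the maximum size of an $\cF$-free $r$-graph on $n$ vertices. Throughout, forbidden graphs and hypergraphs have at least one edge.

Much of what is known about this function for $r\ge 3$ concerns hypergraphs built from graphs. The \textit{expansion} $F^{(r)+}$ of a graph $F$ is the $r$-graph formed by giving each edge $r-2$ new vertices that belong to no other edge. The expansion $\cF^{(r)+}$ of a $p$-graph $\cF$ is defined in the same way, with $r-p$ new vertices for each hyperedge. For $k\ge r$, Mubayi \cite{mub} found the asymptotics of $\ex_r(n,K_{k+1}^{(r)+})$, and Pikhurko \cite{pikhu} found its exact value for large $n$. Further results are surveyed by Mubayi and Verstra\"ete \cite{mubver}.

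Let $K_r^p$ be the complete $p$-graph on $r$ vertices, and let $\ex_p(n,K_r^p,\cF)$ be the maximum number of its copies in an $\cF$-free $p$-graph on $n$ vertices. For $p=2$ this is the generalized Tur\'an number $\ex(n,K_r,F)$ studied by Alon and Shikhelman \cite{AS}. Gerbner \cite{ge} showed that it determines the Tur\'an number of the expansion up to a term of order $n^{r-1}$.

\begin{thm}[Gerbner \cite{ge}]\label{gerb}
Fix a graph $F$ and integers $2\le p\le r$. Then
\[
\ex_r(n,F^{(r)+})=\ex_p(n,K_r^p,F^{(p)+})+O(n^{r-1}).
\]
In particular, $\ex_r(n,F^{(r)+})=\ex(n,K_r,F)+O(n^{r-1})$.
\end{thm}

We give a short, self-contained proof of the following stronger statement.

\begin{thm}\label{main}
Let $2\le p\le r$, let $\cF$ be a $p$-graph and let $t=|V(\cF^{(r)+})|$. Then for every $n$,
\[
0\le \ex_r(n,\cF^{(r)+})-\ex_p(n,K_r^p,\cF)\le (t-r)\binom{n}{r-1}.
\]
\end{thm}

Theorem \ref{gerb} follows by taking $\cF=F^{(p)+}$, since then $\cF^{(r)+}=F^{(r)+}$.

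Let us compare the proofs. The one in \cite{ge} builds a chain of auxiliary hypergraphs of uniformities $r-1,r-2,\dots,p$, each consisting of the sets of large degree in the previous one. A greedy embedding shows that none of them contains an expansion of $F$. The hyperedges that do not span a clique at the end are then sorted by the level at which they fail, and each class is estimated. A second argument in \cite{ge}, for $p=2$, uses the graph of pairs that are kernels of large sunflowers, a greedy embedding, and the theorem of Erd\H os \cite{erdo} on matchings. For complete graphs $F$, Pikhurko \cite[proof of Lemma 3]{pikhu} had used the same scheme with a degree threshold of order $n^{r-3}$ on pairs, and his argument adapts to other graphs.

Our proof works with the ordinary shadow. It needs no auxiliary hypergraph of large-degree sets, no passage through intermediate uniformities and no outside theorem. One exchange of a vertex replaces the greedy embedding, and the only count is that there are $\binom{n}{r-1}$ sets of size $r-1$. For $r=3$ all these arguments are close to one another; the gain is that larger $r$ and $p$ now require nothing more.

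The two moves we use are not new. Repeatedly deleting the hyperedges through an $(r-1)$-set of small degree is standard, see Kostochka, Mubayi and Verstra\"ete \cite[Lemma 3.1]{kmv1}. The same authors chose hyperedges with the largest union and exchanged a vertex in order to find linear cycles \cite[Lemma 3.2]{kmv1}, and they used the deletion to obtain $F$-free shadows of $3$-graphs \cite{kmv3}. Liu, Ren and Wang \cite[Section 3]{lrw} make a related observation on expansions of cliques. Our contribution is to show that these two moves alone give Theorem \ref{gerb} in full, in the form of Theorem \ref{main}. The lower bound is the usual clique construction, see \cite{ge,zzy}.

\section{The shadow of $\cF^{(r)+}$-free hypergraphs}

Let $p$, $r$, $\cF$ and $t$ be as in Theorem \ref{main}. The \textit{$p$-shadow} $\partial_p\cG$ of an $r$-graph $\cG$ is the $p$-graph on $V(\cG)$ formed by all the $p$-subsets of hyperedges of $\cG$.

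\begin{prop}\label{swap}
If $\cG$ is an $\cF^{(r)+}$-free $r$-graph and $\partial_p\cG$ contains $\cF$, then some $(r-1)$-set lies in at least one and at most $t-r$ hyperedges of $\cG$.
\end{prop}

\begin{proof}
Identify $\cF$ with a copy of it in $\partial_p\cG$. For each $e\in E(\cF)$ choose a hyperedge $H_e\supseteq e$ of $\cG$, repetitions allowed, so that
\[
U=V(\cF)\cup\bigcup_{e\in E(\cF)}(H_e\setminus e)
\]
is as large as possible. The sizes of the sets on the right add up to $t$. They are not pairwise disjoint, as otherwise we would have a copy of $\cF^{(r)+}$. Hence $|U|\le t-1$, and for some $e$ a vertex $x\in H_e\setminus e$ also lies in another of these sets.

Let $A=H_e\setminus\{x\}$, so $e\subseteq A$. If a hyperedge $A\cup\{y\}$ had $y\notin U$, then choosing it in place of $H_e$ would add $y$ to $U$ without losing $x$, contradicting maximality. So $A$ lies in at most $|U|-|A|\le t-r$ hyperedges, one of which is $H_e$.
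\end{proof}

\section{Proof of Theorem \ref{main}}

We recall the statement.

\begin{thm*}
Let $2\le p\le r$, let $\cF$ be a $p$-graph and let $t=|V(\cF^{(r)+})|$. Then for every $n$ we have $0\le \ex_r(n,\cF^{(r)+})-\ex_p(n,K_r^p,\cF)\le (t-r)\binom{n}{r-1}$.
\end{thm*}

\begin{proof}
For the lower bound, let $\cH$ be an $\cF$-free $p$-graph on $n$ vertices. The vertex sets of its copies of $K_r^p$ form an $r$-graph whose $p$-shadow lies in $\cH$. This $r$-graph is $\cF^{(r)+}$-free, because the $p$-shadow of $\cF^{(r)+}$ contains $\cF$.

For the upper bound, start with any $\cF^{(r)+}$-free $r$-graph on $n$ vertices. As long as the $p$-shadow of the current $r$-graph contains $\cF$, take an $(r-1)$-set given by Proposition \ref{swap} and delete all the hyperedges containing it. No set is taken twice, so at most $(t-r)\binom{n}{r-1}$ hyperedges are deleted. At the end the $p$-shadow is $\cF$-free and each remaining hyperedge spans a $K_r^p$ in it, so at most $\ex_p(n,K_r^p,\cF)$ hyperedges remain.
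\end{proof}

\section{Concluding remarks}

The proof also gives structural information. Every set we take belongs to the $(r-1)$-shadow of the original hypergraph. Thus any $\cF^{(r)+}$-free $r$-graph $\cG$ has an $\cF$-free $p$-shadow after the deletion of at most $(t-r)|E(\partial_{r-1}\cG)|$ hyperedges. The paper \cite{ge} also contains exact results for certain graphs with $\chi(F)>r$. These rest on additional stability arguments, which we have not revisited.

The bound in Proposition \ref{swap} is best possible whenever $p<r<t$. Indeed, the complete $r$-graph on $t-1$ vertices is $\cF^{(r)+}$-free, its $p$-shadow contains $\cF$, and each of its $(r-1)$-sets lies in exactly $t-r$ hyperedges.

The coefficient $t-r$ in Theorem \ref{main} cannot in general be improved by more than a factor of $r$. To see this, let $r\ge 3$ and let $F$ consist of $s\ge 2$ disjoint edges, so that $t-r=r(s-1)$. In an $F$-free graph a maximal matching covers at most $2s-2$ vertices, and each clique has at most one vertex outside them. Hence $\ex(n,K_r,F)=O(n)$. On the other hand, the $r$-sets meeting a fixed set of $s-1$ vertices form an $F^{(r)+}$-free $r$-graph with $(s-1+o(1))\binom{n}{r-1}$ hyperedges. We do not know whether Theorem \ref{main} always holds with $(t-r)/r$ in place of $t-r$.

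\end{document}
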